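\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\jb}[1]{\langle #1\rangle}
\title{When are the internal Noether charges of quantum mechanics and electromagnetism conserved?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The free Schr\"odinger particle has polynomial Noether charges, the simplest being $\int\psi$ and $\int x\psi$. For each of them, computed over expanding balls in any dimension, we find the exact Sobolev regularity of the initial state that guarantees conservation. Below this threshold we find the largest possible Hausdorff dimension of the set of times at which conservation fails. The analogous electromagnetic charges have no exceptional times.
\end{abstract}

\section{Introduction}

Noether's first theorem turns a global symmetry into an equation of continuity. A constant of the motion results only if the density can be integrated over all space and no flux is lost at infinity. Brown and Holland~\cite{bh} showed that shifting a free wavefunction by a constant, or by a linear function, gives the charges $\int\psi\,dx$ and $\int x\psi\,dx$. They proved conservation on the assumption that the current decays faster than $|x|^{-2}$ throughout the motion.

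That assumption fails for very simple states. If $\psi$ is initially the indicator function of a ball in $\mathbb R^3$, then at any other time it has an oscillating tail of size $|x|^{-2}$, and $\nabla\psi$ has one of size $|x|^{-1}$. The wavefunction is no longer even integrable. It is natural to ask which \emph{initial} states have conserved charges, a charge being the limit of its integrals over expanding balls.

We answer this question in terms of the Sobolev spaces $H^s$, that is, of the finiteness of the momentum moment $\langle|p|^{2s}\rangle$. Consider a normalizable state in three dimensions for which the charge in question converges absolutely at $t=0$. Then the following hold.

(i) The charge $\int\psi$ is conserved at all times, with no further assumption.

(ii) The charge $\int x\psi$ is conserved at all times if the state lies in $H^{5/4}$. The exponent $5/4$ cannot be lowered.

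(iii) For states in $H^s$ with $1\le s<5/4$, the charge $\int x\psi$ is conserved outside a set of times of Hausdorff dimension at most $5/2-2s$, and this dimension is attained. For states of finite energy the sharp bound is thus $1/2$. For $s<1$ the charge can diverge at every $t\neq0$.

(iv) There are no exceptional times for these two charges if boxes replace balls. There are none for their electromagnetic analogues, even with balls.

Points (i) to (iii) are cases of Theorem~\ref{main}, which covers charges of every polynomial degree in every dimension, endpoints included.

The local conservation laws of higher degree are well known.\footnote{See Olver~\cite{olver}, section 5.3, for linear systems in general, Hinterbichler and Joyce~\cite{hj} for polynomial shift symmetries, and Anco and Pohjanpelto~\cite{ap} for the classification in Maxwell theory.} The standard way to integrate them rigorously is to work in a space preserved by the motion, such as $H^r\cap L^2(|x|^{2r}dx)$.\footnote{See Nahas and Ponce~\cite{np}, where it is also explained that this decay does not persist without the matching regularity.} For degree $k$ in dimension $n$, absolute convergence then requires $r>k+n/2$. This means more than $3/2$ derivatives in (i) and more than $5/2$ in (ii), against our sharp values $0$ and $5/4$. Our decay hypothesis is also weaker. We know of no earlier determination of these thresholds or of the exceptional sets.

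The failures are caused by the focusing of a wave diffracted from a spherical boundary. The same mechanism underlies the Pinsky phenomenon in Fourier inversion.\footnote{See Pinsky~\cite{pinsky}, and Taylor~\cite{taylor} for the Schr\"odinger evolution of discontinuous data.} To measure them we adapt methods from the study of pointwise convergence to initial data.\footnote{See Barcel\'o \emph{et al.}~\cite{bbcr} for upper bounds by Frostman measures, and Luc\`a and Rogers~\cite{lr} for counterexamples built from interference. Those papers concern exceptional points of space as $t\to0$.}

\section{Noether's first theorem for polynomial shifts}

We work in $\mathbb R^n$, $n\ge1$, with $\hbar=m=1$ and
\[
\mathcal L=-\tfrac12\nabla\psi^*\!\cdot\nabla\psi+\tfrac i2(\psi^*\dot\psi-\dot\psi^*\psi).
\]
Under $\psi\to\psi+\varepsilon\chi(x,t)$, with $\varepsilon$ real, the first variation is
\[
\delta\mathcal L=2\varepsilon\,\mathrm{Re}\Big[\tfrac i2\partial_t(\chi^*\psi)-\tfrac12\nabla\!\cdot(\psi\nabla\chi^*)+\big(i\dot\chi+\tfrac12\nabla^2\chi\big)^*\psi\Big].
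\]
This is a divergence whenever $\chi$ solves the Schr\"odinger equation.\footnote{So superposition with a fixed solution is a Noetherian symmetry, contrary to a remark in section 4 of the preprint version of~\cite{bh}.} The shifts by $\chi$ and $i\chi$ together give
\begin{equation}
\partial_t(\chi^*\psi)+\nabla\cdot\frac{\chi^*\nabla\psi-\psi\nabla\chi^*}{2i}=0 .
\label{cont}
\end{equation}

Let $U(t)=e^{it\nabla^2/2}$, with kernel $K_t(x)=(2\pi it)^{-n/2}e^{i|x|^2/2t}$. Fix a polynomial $P$ of degree $k\ge0$, with top homogeneous part $P_k\ne0$, and take $\chi=U(t)P$. The exponential series terminates, so $\chi$ is a polynomial whose top part in $x$ is again $P_k$. The charges of~\cite{bh} correspond to $P=1$ and $P=x_l$. For an initial state $f$ put
\[
Q_R(t)[f]=\int_{|x|<R}\chi^*(x,t)\,U(t)f\,dx,\qquad Q[f]=\int P^*f\,dx,
\]
and let $D_R(t)=Q_R(t)-Q$. We say that the charge is \emph{conserved at time $t$} if $D_R(t)[f]\to0$ as $R\to\infty$.

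Two facts will be used repeatedly. First, for Schwartz $f$, equation~\eqref{cont} gives $D_R(t)[f]\to0$ uniformly on bounded time intervals. Second, the time reversal $(f,P,t)\to(f^*,P^*,-t)$ conjugates $D_R$, so it suffices to prove conservation for $t>0$.

\section{Conservation of the charges of the free particle}

Write $\jb x=(1+|x|^2)^{1/2}$. For $s\ge0$ and $a\ge k$, let $X^{s,a}$ be the space of states with
\[
\|\psi_0\|_{H^s}+\|\jb x^a\psi_0\|_{L^1}<\infty .
\]
The basic case $a=k$ asks only that the moments of degree at most $k$ converge absolutely at $t=0$. Let $E(\psi_0)$ be the set of times at which the charge is not conserved. It is a Borel set, since $D_R(t)[\psi_0]$ is continuous in $(R,t)$, and it does not contain $0$. Put
\[
\nu=\frac{n-1}2,\qquad \sigma=k+\frac{n-3}2,\qquad b=a+\nu\ \ge\ \sigma+1 .
\]
When $\sigma>0$, put also
\[
\gamma=\frac\sigma b\in(0,1),\qquad \delta=\frac12-\frac{s-\sigma}{\gamma}.
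\]

\begin{theorem}\label{main}
\emph{(a)} If $\sigma\le0$, then $E(\psi_0)$ is empty for every $\psi_0\in X^{0,k}$.

Now let $\sigma>0$.

\emph{(b)} If $s\ge\sigma+\gamma/2$, then $E(\psi_0)$ is empty for every $\psi_0\in X^{s,a}$.

\emph{(c)} If $\sigma\le s<\sigma+\gamma/2$, then $\dim_HE(\psi_0)\le\delta$ for every $\psi_0\in X^{s,a}$. For some $\psi_0\in X^{s,a}$, $\limsup_{R\to\infty}|Q_R(t)[\psi_0]|=\infty$ on a set of times of dimension $\delta$.

\emph{(d)} If $s<\sigma$, there is a compactly supported $\psi_0\in H^s$ such that $\limsup_{R\to\infty}|Q_R(t)[\psi_0]|=\infty$ for every $t\ne0$.
\end{theorem}

For $n=3$ we have $\sigma=k$. If also $k=a=1$, then $\gamma=1/2$ and $\delta=5/2-2s$. This gives points (i) to (iii).

In the proof $\tau=1/t$ ranges over a compact interval $I\subset(0,\infty)$. We write $z=|y|$ and $\hat y=y/z$, and $S$ is the unit sphere. Constants implied by $\lesssim$ and $O(\cdot)$ may depend on $I$, $P$ and the fixed exponents. For a function on an interval, $\|A\|_V$ denotes $\sup|A|$ plus the total variation. This norm is submultiplicative and invariant under dilations.

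By Fubini's theorem,
\[
Q_R(t)[\psi_0]=\int G_R\,\psi_0\,dy,\qquad G_R(y)=\int_{|x|<R}\chi^*(x,t)K_t(x-y)\,dx .
\]
We need two properties of this kernel, both proved in the Appendix.

\begin{lemma}\label{size}
For $R\ge1$ and $y\neq0$, $\ |G_R(y)|\lesssim z^{-\nu}\big(\jb z^{k+\nu}+R^\sigma\big)$.
\end{lemma}

\begin{lemma}\label{wave}
Fix $0<\gamma<1$ and $C_0\ge1$. For $R\ge1$ and $0<z\le C_0R^\gamma$,
\[
G_R(y)=P^*(y)+B_R(y)+O(R^{-1}),
\]
where the boundary wave $B_R$ has the two forms
\begin{align}
B_R(y)&=R^{k+n-2}e^{i\tau(R^2+z^2)/2}\int_S h(\omega,y/R,1/R)\,e^{-i\tau R\omega\cdot y}\,d\omega \label{B1}\\
&=R^\sigma z^{-\nu}e^{i\tau(R^2+z^2)/2}\big(A_+e^{i\tau Rz}+A_-e^{-i\tau Rz}\big). \label{B2}
\end{align}
Here $h$ is a polynomial with coefficients continuous in $\tau$. As functions of $z$, the amplitudes satisfy $\|A_\pm\|_V\lesssim1$ uniformly in $\hat y$, $R$ and $\tau$. For $z\ge1$,
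\begin{equation}
A_\pm=c_\pm(\tau)P_k^*(\mp\hat y)+O(R^{\gamma-1}),\qquad |c_\pm(\tau)|=(2\pi\tau)^{-1/2}.
\label{lead}
\end{equation}
\end{lemma}

\subsection{The first charge}

Let $\sigma\le0$, which includes $\int\psi$ in dimensions $n\le3$. Lemma~\ref{size} bounds $G_R$ by a multiple of $z^{-\nu}$ for $z\le1$, and of $z^k$ for $z\ge1$. Since $z^{-\nu}$ is square integrable on the unit ball,
\[
|D_R(t)[f]|\lesssim\|f\|_{L^2}+\|\jb y^kf\|_{L^1}\qquad(R\ge1).
\]
So the functionals $D_R(t)$ are uniformly bounded on $X^{0,k}$. They tend to zero on the dense subspace $C_c^\infty$, and hence on the whole space. This proves (a).

\subsection{The second and higher charges}

Let $\sigma>0$, $s\ge\sigma$ and $\psi_0\in X^{s,a}$. We first localize $\psi_0$ in position and in momentum. For $2^j\le R\le2^{j+1}$ put $L=2^{j\gamma}$ and $\varphi_j(y)=\varphi(z/L)$. Here $\varphi$ is smooth and non-increasing, equals $1$ on $[0,1]$, and vanishes beyond $2$.

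For $z\ge L$ we have $R^\sigma\lesssim L^b\le z^b$, so Lemma~\ref{size} gives $|G_R-P^*|\lesssim z^a$. This region therefore contributes $O(\int_{z\ge L}z^a|\psi_0|)=o(1)$. Applying Lemma~\ref{wave} to the rest gives
\begin{equation}
D_R(t)[\psi_0]=\int\varphi_jB_R\,\psi_0\,dy+o(1)\qquad(j\to\infty),
\label{loc}
\end{equation}
uniformly in $R$ and $\tau$.

Write $I=[\tau_-,\tau_+]$, and let $f_j$ be the part of $\psi_0$ with momenta in the shell $2^{j-1}\tau_-\le|\xi|\le2^{j+2}\tau_+$. These shells have bounded overlap, so
\begin{equation}
\sum_{j\ge1}2^{2js}\|f_j\|_{L^2}^2<\infty .
\label{LP}
\end{equation}
By~\eqref{B1}, $\varphi_jB_R=\int_Se^{-i\tau R\omega\cdot y}w_\omega(y)\,d\omega$, where $\|w_\omega\|_{H^N}\lesssim R^{k+n-2}L^{N+n/2}$ for each integer $N$. All momenta of $\psi_0-f_j$ lie at distance $\gtrsim R$ from $\pm\tau R\omega$. Plancherel's theorem gives
\[
\Big|\int\varphi_jB_R\,(\psi_0-f_j)\,dy\Big|\lesssim R^{k+n-2}L^{n/2}(L/R)^N\|\psi_0\|_{L^2}.
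\]
Since $\gamma<1$, this is $o(1)$ when $N$ is large. Now put
\[
v_{\tau,R}=R^{-\sigma}\varphi_jB_R,\qquad M_j(\tau)=\sup_{2^j\le R\le2^{j+1}}\Big|\int v_{\tau,R}\,f_j\,dy\Big| .
\]
By~\eqref{loc}, the charge is conserved at $t=1/\tau$ whenever $2^{j\sigma}M_j(\tau)\to0$.

The key estimate is that, for any two radii in the dyadic range,
\begin{equation}
|\langle v_{\tau,R},v_{\tau',R'}\rangle|\lesssim\min\big(L,\ |\tau-\tau'|^{-1/2}\big).
\label{gram}
\end{equation}
To prove it, insert~\eqref{B2} and use polar coordinates. The Jacobian $z^{n-1}$ cancels $z^{-2\nu}$. Each direction contributes four integrals of the form
\[
\int_0^{2L}e^{i(\tau-\tau')z^2/2+i\beta z}A(z)\,dz,\qquad\beta\in\mathbb R,\quad\|A\|_V\lesssim1 .
\]
They are trivially $O(L)$, and they are $O(|\tau-\tau'|^{-1/2})$ by van der Corput's estimate~\eqref{vdc}.

In particular $\|v_{\tau,R}\|_{L^2}\lesssim L^{1/2}$, so that
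\[
2^{j\sigma}M_j(\tau)\lesssim2^{j(\sigma+\gamma/2)}\|f_j\|_{L^2}.
\]
Together with~\eqref{LP}, this proves (b).

For the upper bound in (c), where $0<\delta\le1/2$, suppose that the exceptional $\tau\in I$ form a set of dimension greater than $\delta$. By Frostman's lemma\footnote{See Mattila~\cite{mattila}, Theorem 8.8. The argument that follows is the usual $TT^*$ method. Estimate~\eqref{max} is a variant, for our amplitudes, of the one-dimensional Strichartz estimates over fractal time sets of Lee, Lee and Roncal~\cite{llr}.} this set carries a probability measure $\mu$ such that $\mu(J)\lesssim|J|^\alpha$ for all intervals $J$, with some $\alpha>\delta$, $\alpha\ne1/2$. Splitting $|\tau-\tau'|$ dyadically from $L^{-2}$ upwards, we find
\begin{equation}
\sup_\tau\int\min\big(L,|\tau-\tau'|^{-1/2}\big)\,d\mu(\tau')\lesssim L^{\max(0,1-2\alpha)}\le L^{1-2\delta}.
\label{schur}
\end{equation}
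For a measurable choice of radii $R(\tau)$, define $T:L^2(\mathbb R^n)\to L^2(\mu)$ by $Tf(\tau)=\int v_{\tau,R(\tau)}f\,dy$. The kernel of $TT^*$ obeys~\eqref{gram}. So Schur's test and~\eqref{schur} give $\|T\|^2\lesssim L^{1-2\delta}$, whatever the choice of radii.

By continuity the supremum in $M_j$ may be taken over rational $R$. Choose $R(\tau)$ to maximize over a finite set of these, and then enlarge the set. Monotone convergence yields
\begin{equation}
\int2^{2j\sigma}M_j^2\,d\mu\lesssim2^{2j\sigma}L^{1-2\delta}\|f_j\|_{L^2}^2=2^{2js}\|f_j\|_{L^2}^2 ,
\label{max}
\end{equation}
because $\gamma(1-2\delta)=2(s-\sigma)$. The right side is summable by~\eqref{LP}. Hence $2^{j\sigma}M_j\to0$ $\mu$-almost everywhere, contradicting the choice of $\mu$. Countably many intervals $I$ cover $(0,\infty)$, and $\tau\mapsto1/\tau$ preserves dimension. Thus $\dim_HE(\psi_0)\le\delta$.

\subsection{States whose charges diverge}

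Let $\sigma>0$. Our examples are sums of outgoing spherical waves
\begin{equation}
g(y)=z^{-\nu}P_k(\hat y)F(z)e^{i\lambda z}.
\label{test}
\end{equation}
The profile $F$ is real and smooth, and is supported in a subset of $[L,2L]$ of measure $\lesssim\ell$. We assume $1\le L\le\lambda^\gamma$, and $|F^{(m)}|\lesssim L^m$ for each $m\ge0$. Then
\begin{equation}
\|\jb y^ag\|_{L^1}\lesssim L^b\ell,\qquad\|g\|_{H^r}\lesssim\lambda^r\ell^{1/2}\quad(r\ge0).
\label{norms}
\end{equation}
The second bound follows by differentiation for integer $r$, and by interpolation otherwise.

Fix $\beta\in\mathbb R$ and take $R=(\lambda+\beta)/\tau$, with $\lambda$ large. Lemma~\ref{wave} gives
\begin{equation}
|D_R(t)[g]|=R^\sigma\bigg(\frac{\|P_k\|_{L^2(S)}^2}{\sqrt{2\pi\tau}}\Big|\int F(z)e^{i\tau z^2/2-i\beta z}dz\Big|+O(\ell\lambda^{\gamma-1})\bigg).
\label{pair}
\end{equation}
Indeed, the displayed integral comes from the leading part of $A_-$. The leading part of $A_+$ gives a bounded multiple of $\int Fe^{i\tau z^2/2}e^{i(2\lambda+\beta)z}dz$, which is $O(\ell L/\lambda)$ after one integration by parts. The error in~\eqref{lead} contributes $O(\ell\lambda^{\gamma-1})$ inside the bracket. Finally, the remainder in Lemma~\ref{wave} contributes $O(R^{-1}L^\nu\ell)$ to $D_R$, and $L^\nu\le L^b\le\lambda^\sigma$.

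Such waves can be added without disturbing one another. Suppose that $\psi_0=\sum_j u_j$ converges absolutely in $X^{s,a}$. Suppose also that $u_j\in C_c^\infty$ depends on a parameter $\lambda_j$, and that $\|u_j\|_{L^2}\to0$ as $\lambda_j\to\infty$. Choose the increasing sequence $\lambda_j\to\infty$ inductively so that
\begin{gather*}
|D_R(t)[u_1+\dots+u_{j-1}]|\le1\quad\text{for }|t|\le j,\ R\ge\lambda_j^{1/2},\\
\lambda_{j-1}^{k+n/2}\|u_j\|_{L^2}\le2^{-j}.
\end{gather*}
Both conditions hold for all sufficiently large $\lambda_j$, the first because the partial sum is a Schwartz function. The second controls the terms after $u_j$, by the elementary bound $|D_R(t)[f]|\lesssim R^{k+n/2}\|f\|_{L^2}+\|\jb y^kf\|_{L^1}$. For fixed $t$ and $R$ comparable to $\lambda_j$, we conclude that
\begin{equation}
D_R(t)[\psi_0]=D_R(t)[u_j]+O(1)\qquad(j\to\infty).
\label{sep}
\end{equation}

\emph{Proof of (d).} Take $L=\ell=1$, a fixed real non-zero $F\in C_c^\infty(1,2)$, and $s<s'<\sigma$. Let $g_j$ be~\eqref{test} with $\lambda$ replaced by $(-1)^j\lambda_j$, and put $u_j=\lambda_j^{-s'}g_j$. For rapidly growing $\lambda_j$ the sum converges absolutely in $X^{s,a}$ by~\eqref{norms}, and it has compact support.

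Given $t>0$, choose $\beta$ so that the integral in~\eqref{pair} is non-zero. This is possible because it is the Fourier transform of a non-zero function. For large even $j$ and $R=(\lambda_j+\beta)t$, equations~\eqref{pair} and~\eqref{sep} give $|D_R(t)[\psi_0]|\gtrsim\lambda_j^{\sigma-s'}\to\infty$. By time reversal the odd $j$ do the same for $t<0$.

\emph{Sharpness in (c).} We use many thin shells whose contributions are in phase on an arithmetic progression of values of $\tau$. Put
\[
L_j=4^{-j}\lambda_j^\gamma,\qquad\ell_j=16^j\lambda_j^{2(s-\sigma)},\qquad d_j=L_j/\ell_j=64^{-j}\lambda_j^{2\gamma\delta}.
\]
Take the $\lambda_j$ large enough that $10\le d_j\le L_j$ and $j+\log\lambda_{j-1}=o(\log\lambda_j)$. Choose non-negative $\zeta\in C_c^\infty(1,2)$ and $w\in C_c^\infty(-\frac1{10},\frac1{10})$, with $\zeta=1$ on $[\frac54,\frac74]$ and $w\not\equiv0$. Set
\[
F_j(z)=\zeta(z/L_j)\sum_{q\in\mathbb Z}w\big(z^2/2-2\pi d_jq\big).
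\]
This profile consists of about $L_j^2/d_j$ disjoint bumps, each of width about $1/L_j$. It meets the assumptions on~\eqref{test} with $\ell=\ell_j$, and $\int F_j\gtrsim\ell_j$.

Let $g_j$ be the resulting wave and put $u_j=j\lambda_j^{-\sigma}\ell_j^{-1}g_j$. Since $b>1$ and $\gamma b=\sigma$, the bounds~\eqref{norms} give
\[
\|\jb y^au_j\|_{L^1}+\|u_j\|_{H^s}\lesssim j4^{-j},\qquad\|u_j\|_{L^2}\lesssim j4^{-j}\lambda_j^{-s}.
\]
So $\psi_0=\sum u_j$ lies in $X^{s,a}$, and we may arrange~\eqref{sep}.

Let $T_j$ be the set of points within $L_j^{-2}/10$ of $d_j^{-1}\mathbb Z$, and let $T_\infty=[1,2]\cap\bigcap_jT_j$. For $\tau\in T_\infty$ write $\tau=p/d_j+\eta$, with $p\in\mathbb Z$ and $|\eta|\le L_j^{-2}/10$. On the support of $F_j$ write $z^2/2=2\pi d_jq+v$, with $|v|\le1/10$. Then
\[
\tau z^2/2=2\pi pq+(p/d_j)v+\eta z^2/2,
\]
and the last two terms have total modulus at most $3/10+1/5=1/2$. Hence $|\int F_je^{i\tau z^2/2}dz|\ge\frac12\int F_j$. With $\beta=0$ and $R=\lambda_j/\tau$, equations~\eqref{pair} and~\eqref{sep} give $|D_R(1/\tau)[\psi_0]|\gtrsim j$ for large $j$.

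It remains to measure $T_\infty$. We use the following standard bound.\footnote{See Falconer~\cite{falconer}, Example 4.6.} Suppose that in a nested construction each interval of level $j-1$ contains at least $m_j\ge2$ intervals of level $j$, separated by gaps of at least $\epsilon_j$, with $\epsilon_j$ strictly decreasing. Then the limit set has dimension at least
\[
\liminf_{j\to\infty}\frac{\log(m_1\cdots m_{j-1})}{-\log(m_j\epsilon_j)} .
\]
Here we may take $m_1=2$, $m_j=\lfloor d_jL_{j-1}^{-2}/10\rfloor$ for $j\ge2$, and $\epsilon_j=1/(2d_j)$, enlarging $\lambda_j$ if necessary so that $m_j\ge2$. The numerator is at least $(2\gamma\delta+o(1))\log\lambda_{j-1}$, and the denominator is $(2\gamma+o(1))\log\lambda_{j-1}$. So $\dim_HT_\infty\ge\delta$, which completes the proof of Theorem~\ref{main}.

\section{Aside: other ways of exhausting space}

Could the charge converge at an exceptional time, but to the wrong value? To exclude this, replace the ball by the weight $e^{-\varepsilon|x|^2}$. With $\kappa=1+2i\varepsilon t$, completing the square gives
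\begin{equation}
\int e^{-\varepsilon|x|^2}\chi^*(x,t)K_t(x-y)\,dx=\kappa^{-n/2}e^{-\varepsilon|y|^2/\kappa}\big[U(t/\kappa)\chi^*(\cdot,t)\big](y/\kappa),
\label{gauss}
\end{equation}
where $U$ acts on polynomials by its terminating series. Since $\mathrm{Re}(1/\kappa)>0$, the right side is $O(\jb y^k)$ uniformly for $0<\varepsilon\le1$. Since $\chi^*(\cdot,t)=U(-t)P^*$, it tends to $P^*(y)$ as $\varepsilon\to0$. For $\psi_0\in X^{0,k}$, dominated convergence gives
\[
\int_0^\infty2\varepsilon Re^{-\varepsilon R^2}Q_R(t)[\psi_0]\,dR=\int e^{-\varepsilon|x|^2}\chi^*\,U(t)\psi_0\,dx\longrightarrow Q[\psi_0].
\]
The left side is an average of $Q_R$ that concentrates on large $R$. Any limit of $Q_R(t)[\psi_0]$ must therefore equal $Q[\psi_0]$. So $E(\psi_0)$ is exactly the set of times at which the improper integral does not exist.

The shape of the region also matters. Let $k\le1$, so that $\chi=P$, and integrate over boxes $\prod_l[\alpha_l,\beta_l]$. The kernel replacing $G_R$ is a sum of products of one-dimensional integrals. These are Fresnel integrals $\int_\alpha^\beta K_t(x-y)\,dx$, uniformly bounded by~\eqref{vdc}, and at most $k$ factors
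\[
\int_\alpha^\beta xK_t(x-y)\,dx=y\int_\alpha^\beta K_t(x-y)\,dx-it\big[K_t(x-y)\big]_{x=\alpha}^{x=\beta}.
\]
The kernel is thus $O(\jb y^k)$ uniformly in the box, and the density argument of section 3.1 applies. Over boxes exhausting $\mathbb R^n$, both charges of~\cite{bh} are conserved at all times, for every $\psi_0\in X^{0,k}$ and every $n$. In particular, for a state of finite energy in $\mathbb R^3$, the charge $\int x\psi$ can be conserved over cubes and unbounded over balls.

\section{The analogous charges in electrodynamics}

With $c=1$ and $\mathbf F=\mathbf E+i\mathbf B$, the source-free Maxwell equations in $\mathbb R^3$ read $i\dot{\mathbf F}=\nabla\times\mathbf F$ and $\nabla\cdot\mathbf F=0$. If $\mathbf X$ is a polynomial solution of degree $k$ in $x$, the counterpart of~\eqref{cont} is
\[
\partial_t(\mathbf X^*\!\cdot\mathbf F)-i\nabla\cdot(\mathbf X^*\!\times\mathbf F)=0 .
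\]
Constant $\mathbf X$ gives the charge $\int\mathbf E$ considered in~\cite{bh}. The choice $\mathbf X=\mathbf e\times x-2it\mathbf e$, with $\mathbf e$ constant, gives a first moment. Let $Q_R(t)=\int_{|x|<R}\mathbf X^*\!\cdot\mathbf F\,dx$ and $\mathbf F_0=\mathbf F(\cdot,0)$.

\begin{theorem}
For every solution with locally square integrable data, and for $|t|\le t_0$ and $R\ge2t_0+1$,
\[
|Q_R(t)-Q_R(0)|\le CR^k\int_{||y|-R|\le|t|}|\mathbf F_0|\,dy,
\]
where $C$ depends only on $\mathbf X$ and $t_0$. In particular, if $\jb y^k\mathbf F_0$ is integrable, the charge is conserved at all times.
\end{theorem}

By mollification and the local energy inequality, it suffices to treat smooth fields. Kirchhoff's formula gives $\mathbf F(t)=\mathcal S_t\mathbf F_0$, where
\[
\mathcal S_t\mathbf V(y)=\frac1{4\pi}\int_S\big[\mathbf V+t(\omega\cdot\nabla)\mathbf V-it\nabla\times\mathbf V\big](y+t\omega)\,d\omega .
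\]
This operator is symmetric for the pairing $\int\mathbf V\cdot\mathbf W$. Hence $Q_R(t)=\int\mathcal S_t\mathbf V\cdot\mathbf F_0\,dy$, where $\mathbf V=1_{\{|x|<R\}}\mathbf X^*(\cdot,t)$.

For $|y|>R+|t|$ we have $\mathcal S_t\mathbf V=0$. For $|y|<R-|t|$ we have $\mathcal S_t\mathbf V=\mathbf X^*(y,0)$, because $t'\mapsto\mathbf X^*(\cdot,t-t')$ solves Maxwell's equations.

In the remaining shell, $\mathbf V$ and its first derivatives are bounded, as measures, by $CR^k$ times the sum of Lebesgue measure and surface measure on $|x|=R$. The mean of this surface measure over the sphere of radius $|t|$ about $y$ is
\[
\frac12\int_{-1}^1\delta_{\mathrm{Dirac}}\big(\sqrt{z^2+t^2+2ztu}-R\big)\,du=\frac R{2|t|z}\le\frac1{|t|}.
\]
So $|\mathcal S_t\mathbf V|\lesssim R^k$ in the shell, and subtracting $Q_R(0)$ proves the theorem. The boundary wave now travels at finite speed, and cannot reach the centre of a large ball in a fixed time.

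\section{Appendix: The kernel estimates}

(i) \emph{Standard tools.}\footnote{For van der Corput's estimate and the method of stationary phase see Stein~\cite{stein}, chapter VIII.} On any bounded interval, for real $\kappa\ne0$, real $\beta$ and a real smooth phase $\phi$,
\begin{equation}
\Big|\int e^{i\kappa r^2/2+i\beta r}A\,dr\Big|\le C|\kappa|^{-1/2}\|A\|_V,\qquad\Big|\int\phi'e^{i\phi}A\,dr\Big|\le2\|A\|_V,
\label{vdc}
\end{equation}
with $C$ absolute. For smooth $H$ on $S$, $\theta\in S$ and $\rho>0$, we can write
\begin{equation}
\int_SH(\omega)e^{-i\rho\omega\cdot\theta}d\omega=\rho^{-\nu}\big(a_+(\rho,\theta)e^{i\rho}+a_-(\rho,\theta)e^{-i\rho}\big).
\label{sphere}
\end{equation}
For $\rho\ge1$, stationary phase gives $a_\pm=(\mp2\pi i)^\nu H(\mp\theta)+O(\rho^{-1})$ and $\partial_\rho a_\pm=O(\rho^{-2})$, uniformly in $\theta$. (For $n=1$ the leading terms are exact.) For $\rho<1$ take $a_-=0$, so that $a_+$ is $\rho^\nu$ times a smooth function. Thus $\|a_\pm(\cdot,\theta)\|_V\lesssim1$ on $(0,\infty)$.

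(ii) \emph{Proof of Lemma~\ref{size}.} Write $\chi^*(x,t)=\sum_{m=0}^kq_m(x,t)$, with $q_m$ homogeneous of degree $m$ in $x$ and $q_k=P_k^*$. In polar coordinates,
\begin{gather*}
G_R(y)=\Big(\frac\tau{2\pi i}\Big)^{n/2}e^{i\tau z^2/2}\int_0^Re^{i\tau r^2/2}W(r)\,dr,\\
W(r)=\sum_{m=0}^kr^{m+n-1}\int_Sq_m(\omega,t)e^{-i\tau r\omega\cdot y}d\omega .
\end{gather*}
By~\eqref{sphere}, $G_R$ is a finite sum of bounded multiples of
\[
z^{-\nu}\int_0^Rr^{m+\nu}a_\pm(\tau rz,\hat y)\,e^{i\tau(r\pm z)^2/2}dr .
\]
The part of the integral with $r\le2z+2$ is $O(\jb z^{k+\nu})$ by the first estimate in~\eqref{vdc}. On $2z+2\le r\le R$, use the second estimate with $\phi=\tau(r\pm z)^2/2$ and
\[
A=\tau^{-1}r^{m+\nu-1}\,\frac r{r\pm z}\,a_\pm(\tau rz,\hat y).
\]
The factor $r/(r\pm z)$ is monotone and at most $2$. The factor $r^{m+\nu-1}$ is monotone and at most $1+R^\sigma$, since $\sigma=k+\nu-1$. So $\|A\|_V\lesssim1+R^\sigma$, and the lemma follows.

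(iii) \emph{Proof of Lemma~\ref{wave}.} By the limit of~\eqref{gauss},
\[
G_R(y)-P^*(y)=-\Big(\frac\tau{2\pi i}\Big)^{n/2}e^{i\tau z^2/2}\lim_{\varepsilon\downarrow0}\int_R^\infty e^{i(\tau+2i\varepsilon)r^2/2}W(r)\,dr .
\]
Let $\mathcal TW=-\partial_r\big(W/(i\tau r)\big)$. This operator multiplies a term $r^pe^{-i\tau r\omega\cdot y}$ by $\omega\cdot y/r-(p-1)/(i\tau r^2)$. Hence
\[
|\mathcal T^NW(r)|\lesssim r^{k+n-1}(\jb z/r)^N\qquad(r\ge1).
\]
The same bound holds, uniformly in $\varepsilon$, with $\tau+2i\varepsilon$ in the denominator of $\mathcal T$. Integrate by parts $N>k+n$ times and let $\varepsilon\to0$ by dominated convergence. The limit above equals
\[
-\frac{e^{i\tau R^2/2}}{i\tau R}\sum_{l=0}^{N-1}\mathcal T^lW(R)+\int_R^\infty e^{i\tau r^2/2}\,\mathcal T^NW\,dr .
\]
For $z\le C_0R^\gamma$ the last integral is $O(R^{k+n-N(1-\gamma)})$. Fix $N$ so that this is $O(R^{-1})$. The boundary terms then give~\eqref{B1}, with
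\[
h(\omega,0,0)=(i\tau)^{-1}(\tau/2\pi i)^{n/2}P_k^*(\omega).
\]

Finally, expand $h$ in monomials $(y/R)^\alpha R^{-l}$ and apply~\eqref{sphere} to each coefficient, with $\rho=\tau Rz$. Since $k+n-2-\nu=\sigma$, this gives~\eqref{B2}. Each $A_\pm$ is a finite sum of terms $\tau^{-\nu}(z/R)^{|\alpha|}\hat y^\alpha R^{-l}a_\pm(\tau Rz,\hat y)$, which have bounded $V$-norm on $(0,C_0R^\gamma]$. All terms except the one with $\alpha=0$, $l=0$ are $O(R^{\gamma-1})$. For $z\ge1$ that term equals $c_\pm(\tau)P_k^*(\mp\hat y)+O(R^{-1})$, where
\[
|c_\pm(\tau)|=\tau^{-1}(\tau/2\pi)^{n/2}(2\pi/\tau)^\nu=(2\pi\tau)^{-1/2}.
\]
This proves~\eqref{lead}.

\begin{thebibliography}{99}
\bibitem{bh} H. R. Brown and P. Holland, Simple applications of Noether's first theorem in quantum mechanics and electromagnetism, \emph{Am. J. Phys.} \textbf{72} (2004) 34; arXiv preprint, February 2003.
\bibitem{olver} P. J. Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed., Springer, 1993.
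\bibitem{hj} K. Hinterbichler and A. Joyce, Goldstones with extended shift symmetries, \emph{Int. J. Mod. Phys. D} \textbf{23} (2014) 1443001.
\bibitem{ap} S. C. Anco and J. Pohjanpelto, Classification of local conservation laws of Maxwell's equations, \emph{Acta Appl. Math.} \textbf{69} (2001) 285.
\bibitem{np} J. Nahas and G. Ponce, On the persistence properties of solutions of nonlinear dispersive equations in weighted Sobolev spaces, arXiv:1010.5012.
\bibitem{pinsky} M. A. Pinsky, Pointwise Fourier inversion and related eigenfunction expansions, \emph{Comm. Pure Appl. Math.} \textbf{47} (1994) 653.
\bibitem{taylor} M. Taylor, Short time behavior of solutions to nonlinear Schr\"odinger equations in one and two space dimensions, \emph{Comm. Partial Differential Equations} \textbf{31} (2006) 945.
\bibitem{bbcr} J. A. Barcel\'o, J. Bennett, A. Carbery and K. M. Rogers, On the dimension of divergence sets of dispersive equations, \emph{Math. Ann.} \textbf{349} (2011) 599.
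\bibitem{lr} R. Luc\`a and K. M. Rogers, A note on pointwise convergence for the Schr\"odinger equation, arXiv:1703.01360.
\bibitem{mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.
\bibitem{llr} J. B. Lee, S. Lee and L. Roncal, Strichartz and local smoothing estimates for the fractional Schr\"odinger equations over fractal time, arXiv:2508.16102.
\bibitem{falconer} K. Falconer, \emph{Fractal Geometry}, 2nd ed., Wiley, 2003.
\bibitem{stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\end{thebibliography}
\end{document}
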